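\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\title[Discrete Wallach points and the Laplace transform]{Branching laws for discrete Wallach points via the Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\pol}{\partial_l\Omega}
\newcommand{\cpol}{C_0^\infty(\partial_l\Omega)}
\newcommand{\Ol}{\Omega^{(l)}}
\newcommand{\Gl}{\Gamma_{\Omega^{(l)}}}
\newcommand{\Dl}{\Delta_{(l)}}
\newcommand{\dxl}{\,d_*x}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bsn}{{\boldsymbol\nu}}
\newcommand{\bsl}{{\boldsymbol\lambda}}
\newcommand{\bsr}{{\boldsymbol\rho}}
\newcommand{\bss}{{\boldsymbol\sigma}}

\DeclareMathOperator{\tr}{tr}
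\DeclareMathOperator{\Ind}{Ind}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Merigon and Sepp\"anen which decomposes the representation attached to a discrete Wallach point of a tube domain $V\oplus i\Omega$ under the identity component of $GL(\Omega)$. The intertwining operator is first defined on exponential functions, where everything can be computed from Gindikin's Gamma integral. Euclidean Fourier inversion then gives both its analytic continuation and its values on test functions. We obtain the whole theorem, with the exact Plancherel density and the explicit operator, for all irreducible symmetric cones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the symmetric cone of a simple Euclidean Jordan algebra $V$ of rank $r$ and degree $d$. The scalar holomorphic discrete series of the tube $V\oplus i\Omega$ is part of a larger family of projective unitary representations, determined by M.~Vergne and H.~Rossi \cite{VR} and by N.~Wallach \cite{W2}. Its parameter is either larger than $(r-1)\frac d2$ or equal to one of the discrete Wallach points $l\frac d2$, $0\leq l\leq r-1$. The identity component $G$ of $GL(\Omega)$ acts on the tube, and one can ask how these representations decompose under $G$.

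For large parameters the answer is contained in the work of G.~van Dijk and M.~Pevzner \cite{DP} and of G.~Zhang \cite{Z}. Y.~Neretin \cite{N2} reached small parameters in restriction problems of this kind for classical groups, by continuing the Plancherel formula analytically. H.~Sepp\"anen \cite{S} treated the point $l=1$ for real symmetric and complex Hermitian matrices, with an explicit intertwining operator. All discrete points of all cones were then settled by S.~Merigon and H.~Sepp\"anen \cite{MS}. For $l\geq1$ the representation space is $L^2(\pol,\mu_l)$, where $\pol$ consists of the elements of rank $l$ in $\ov\Omega$. Their theorem (Theorem~\ref{T:main} below) says that the analytic continuations in $\bs$ of the integrals
\begin{equation}\label{E:intro}
\int_{\pol}f(x)\Delta_\bs(g^*x)\,d\mu_l(x),\qquad f\in\cpol,\quad g\in G,
\end{equation}
define a unitary map onto a direct integral of spherical representations, and it gives the measure of this direct integral.

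The proof in \cite{MS}, which is the only one of the full statement known to us, works with test functions throughout. It continues \eqref{E:intro} by means of H.~Ishi's Riesz distributions \cite{I} and a theory of restriction of distributions to submanifolds. It finds the density from an identity between the spherical functions of two cones, extrapolated by Blaschke's theorem from a result of J.~Arazy and H.~Upmeier \cite{AU}. It also uses the polar decomposition of $\mu_l$ from \cite{AU}, Bruhat's irreducibility theorem, and the Gelfand theory of bi-invariant functions on $G$.

We start instead from the exponentials $x\mapsto e^{-(x|y)}$, $y\in\Omega$. For them the integral \eqref{E:intro} is a Gamma factor times a power function of $y$, so there is nothing to continue. The spherical transform of their radial part, taken on a cone of rank $l$, is another Gamma factor times the radial part of the same power function. Comparing the two formulas proves that the operator is isometric, and the quotient of the two Gamma factors gives the density. Test functions come last: they are superpositions of complex exponentials. None of the tools listed in the preceding paragraph is assumed. The polar decomposition is a special case of Lemma~\ref{L:radial}, irreducibility has a short direct proof, and the identity between spherical functions is a by-product. Besides textbook formulas for symmetric cones, which are listed in Section~2, we use the spherical Plancherel theorem for the cone of rank $l$. The proof in \cite{MS} also rests on it, and its $c$-function occurs in the statement.

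Several ingredients are borrowed. The representations, the operator \eqref{E:intro} and the passage from radial functions to the smaller cone are those of \cite{S,MS}. Defining an isometry by matching the scalar products of two families of vectors is standard in this subject (see \cite[Section 1]{N2}), and the Laplace transform has been applied to the restriction problem for cones in \cite{N1,DOZ}. Lemma~\ref{L:laplace} is a known formula for singular Riesz measures \cite{I}; we prove it by the classical fact that a corner of a Wishart matrix has a Wishart law \cite[Section 3.2]{M}. Testing cyclicity by a determinant for each $K$-type goes back to B.~Kostant \cite{K}, and an elementary treatment of the generic spherical principal series is in \cite{W1}. The limit we use for that purpose is the usual contraction to the Cartan motion group.

Section~2 fixes the notation, and Section~3 contains the two integral formulas. The representations that occur in the decomposition are described in Section~4, and the theorem is stated and proved in Section~5.

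\section{Preliminaries on symmetric cones}

Our reference is \cite{FK}. Let $e$, $\tr$ and $\Delta$ be the unit, the trace and the determinant of $V$, and let $L$ and $P$ be the multiplication and the quadratic representation. The scalar product $(x|y)=\tr(xy)$ is extended bilinearly to $V\oplus iV$. For $g\in G$ let $g^*$ be the adjoint and $\Delta(g)=\Delta(ge)$. For $x\in\Omega$,
$$\Delta(gx)=\Delta(g)\Delta(x),\qquad \Delta(g^*)=\Delta(g),\qquad (gx)^{-1}=(g^*)^{-1}x^{-1}.$$
The stabiliser $K$ of $e$ is a compact group of orthogonal automorphisms of $V$, transitive on ordered Jordan frames. Its Haar measure has mass one, and $f^\#$ denotes the average of a function $f$ under $K$.

Fix a Jordan frame $(c_1,\dots,c_r)$. Let $\fa$ be the space with basis $(L(c_j))$, let $(\delta_j)$ be the dual basis, and identify $\fa_\C^*$ with $\C^r$. Let $A=\exp\fa$, let $N$ correspond to the roots $\frac12(\delta_m-\delta_j)$, $j<m$, which have multiplicity $d$, and let $\ov N=N^*$. Then $G=NAK=KA\ov N$.

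Put $e_j=c_1+\dots+c_j$. The operator $P(e_j)$ is the orthogonal projection onto a simple subalgebra $V^{(j)}$ of rank $j$, and it maps $\Omega$ into the cone $\Omega^{(j)}$ of $V^{(j)}$. Objects attached to $V^{(j)}$ carry the superscript $(j)$. The principal minors are $\Delta_{(j)}(x)=\Delta^{(j)}(P(e_j)x)$. For $\bt\in\C^r$ the power function and the spherical function on $\Omega$ are
$$\Delta_\bt=\Delta_{(1)}^{t_1-t_2}\cdots\Delta_{(r-1)}^{t_{r-1}-t_r}\Delta_{(r)}^{t_r},\qquad \Phi_\bt=\Delta_\bt^\#.$$
We embed $\C^j$ in $\C^r$ by appending zeros. For $\bt\in\C^j$ and $\alpha\in\R$ we write $\bt^*=(t_j,\dots,t_1)$ and $\bt+\alpha=(t_1+\alpha,\dots,t_j+\alpha)$, both in $\C^j$. For such $\bt$, the value $\Delta_\bt(x)$ is that of the power function of $\Omega^{(j)}$ at $P(e_j)x$, and it makes sense whenever $P(e_j)x\in\Omega^{(j)}$. Choose $\kappa_j\in K$ which reverses the order of $c_1,\dots,c_j$; it commutes with $P(e_j)$. By \cite[Propositions VI.3.10 and VII.1.5]{FK},
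\begin{align}
\Delta_\bt(nax)&=e^{\bt\log a}\Delta_\bt(x) &&(n\in N,\ a\in A,\ \bt\in\C^r),\label{E:cov}\\
\Delta_\bt(x^{-1})&=\Delta_{-\bt^*}(\kappa_jx) &&(x\in\Omega^{(j)},\ \bt\in\C^j),\label{E:inv}
\end{align}
the inverse being taken in $V^{(j)}$. By \cite[Theorem XIV.3.1]{FK}, for $\bs,\bt\in\C^r$,
\begin{equation}\label{E:weyl}
\Phi_\bs=\Phi_\bt\iff \big(s_j-\tfrac{jd}2\big)_{j=1}^r\text{ is a permutation of }\big(t_j-\tfrac{jd}2\big)_{j=1}^r.
\end{equation}

From now on $1\leq l\leq r-1$; the point $l=0$ gives the trivial representation. Let $d_*x$ be the invariant measure on $\Ol$, normalised as in \cite{FK}. Gindikin's integral \cite[Theorem VII.1.1 and Proposition VII.1.2]{FK} is
\begin{equation}\label{E:gamma}
\int_{\Ol}e^{-(x|y)}\Delta_\bt(x)\dxl=\Gl(\bt)\Delta_\bt(y^{-1})\qquad(y\in\Ol,\ \bt\in\C^l).
\end{equation}
It converges absolutely if $\Re t_j>(j-1)\frac d2$ for $1\leq j\leq l$, and
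$$\Gl(\bt)=(2\pi)^{\frac{l(l-1)d}4}\prod_{j=1}^l\Gamma\big(t_j-(j-1)\tfrac d2\big).$$

Let $\fa_l$ be the span of $L(c_1),\dots,L(c_l)$, so that $\fa_l^*=\R^l$. Let $W_l=\mathfrak S_l$ and $\bsr^{(l)}=\frac d4\sum_{j=1}^l(2j-l-1)\delta_j$. The spherical Plancherel theorem (\cite[Theorem XIV.5.3]{FK}, \cite[Ch.~IV, Theorem 7.5]{H}) states that
\begin{equation}\label{E:sph}
\mathcal Ff(\bsl)=\int_{\Ol}f(x)\Delta_{-i\bsl+\bsr^{(l)}}(x)\dxl,
\end{equation}
defined for $K^{(l)}$-invariant $f$ with compact support, extends to a unitary map
$$L^2(\Ol,d_*x)^{K^{(l)}}\longrightarrow L^2\big(\fa_l^*,\,c_0^{(l)}|c^{(l)}(\bsl)|^{-2}d\bsl\big)^{W_l}.$$
Here $c^{(l)}$ is the $c$-function of $\Ol$ and $c_0^{(l)}>0$ is the constant of the inversion formula. By truncation, \eqref{E:sph} remains valid for every invariant $f\in L^2$ for which the integral converges absolutely.

The orbit $\pol=Ge_l$ of elements of rank $l$ in $\ov\Omega$ is locally closed, since the rank is lower semicontinuous. It is therefore an embedded submanifold, and every $f\in\cpol$ extends to an element of $C_0^\infty(V)$. For $z\in\Omega+iV$ put
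$$\xi_z(x)=e^{-(x|z)}.$$
The Riesz measure with parameter $\frac{ld}2$ \cite[Sections VII.2 and VII.3]{FK} is a positive measure $\mu_l$ on $\pol$ with $d\mu_l(gx)=\Delta(g)^{\frac{ld}2}d\mu_l(x)$. Suitably normalised, it has the Laplace transform
\begin{equation}\label{E:riesz}
\int_{\pol}\xi_y\,d\mu_l=\Gl(\tfrac{rd}2)\Delta(y)^{-\frac{ld}2}\qquad(y\in\Omega).
\end{equation}
The representation to be decomposed acts on $L^2(\pol)=L^2(\pol,\mu_l)$ by $\pi^l(h)f=\Delta(h)^{\frac{ld}4}f(h^*\cdot)$. In particular
\begin{equation}\label{E:xi}
\pi^l(h)\xi_y=\Delta(h)^{\frac{ld}4}\xi_{hy}\qquad(h\in G,\ y\in\Omega).
\end{equation}
A measure is determined by its Laplace transform on any non-empty open set where the latter converges absolutely. Applied to $f\mu_l$ with $f\in L^2(\pol)$, this shows that the $\xi_y$, $y\in\Omega$, span a dense subspace of $L^2(\pol)$.

\section{Two integral identities}

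For $\bs\in\C^l$ set
$$b(\bs)=\frac{\Gl(\frac{rd}2)}{\Gl(\frac{ld}2)}\,\Gl(\bs+\tfrac{ld}2),\qquad
\gamma^{(l)}_\bs=\frac{b(\bs)}{\Gl(\bs+\frac{rd}2)},$$
and $\Psi_\bs(y)=\Delta(y)^{-\frac{ld}2}\Delta_\bs(y^{-1})$ for $y\in\Omega$. By \eqref{E:inv} with $j=r$,
\begin{equation}\label{E:psi}
\Psi_\bs(y)=\Delta_{\check\bs}(\kappa_ry),\qquad
\check\bs=(0,\dots,0,-s_l,\dots,-s_1)-\tfrac{ld}2(1,\dots,1)\in\C^r.
\end{equation}

\begin{lem}\label{L:radial}
Let $y\in\Omega$, and let $\Re s_j+\frac{rd}2>(j-1)\frac d2$ for $1\leq j\leq l$. Then, with absolute convergence,
$$\int_{\Ol}\xi_y^\#(x)\Delta_{\bs+\frac{rd}2}(x)\dxl=\Gl(\bs+\tfrac{rd}2)\,\Psi_\bs^\#(y).$$
\end{lem}

\begin{proof}
Put $\bt=\bs+\frac{rd}2\in\C^l$. For $k\in K$, formulas \eqref{E:gamma} and \eqref{E:inv} give
$$\int_{\Ol}e^{-(x|ky)}\Delta_\bt(x)\dxl=\Gl(\bt)\Delta_\bt\big((P(e_l)ky)^{-1}\big)=\Gl(\bt)\Delta_{-\bt^*}(\kappa_lky).$$
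We integrate over $K$; the same formula for $\Re\bt$ gives absolute convergence. The left side of the lemma is thus $\Gl(\bt)\Phi_{-\bt^*}(y)$, while by \eqref{E:psi} the right side is $\Gl(\bt)\Phi_{\check\bs}(y)$. If we subtract $\frac{jd}2$ from the $j$-th coordinate, for $1\leq j\leq r$, both $-\bt^*$ and $\check\bs$ yield, up to order, the numbers
$$-s_{l+1-j}-\tfrac{(r+j)d}2\quad(1\leq j\leq l),\qquad -\tfrac{jd}2\quad(l<j\leq r).$$
Hence $\Phi_{-\bt^*}=\Phi_{\check\bs}$ by \eqref{E:weyl}.
\end{proof}

For $\bs=0$ the lemma and \eqref{E:riesz} say that
\begin{equation}\label{E:polar}
\int_{\pol}f\,d\mu_l=\int_{\Ol}f^\#(x)\Dl^{\frac{rd}2}(x)\dxl
\end{equation}
when $f=\xi_y$. The two sides are thus measures with the same Laplace transform, and \eqref{E:polar} holds for all Borel functions $f\geq0$. This is the polar decomposition of \cite{AU}. It shows that our normalisation of $\mu_l$ is that of \cite{MS}.

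We abbreviate $\Re s_1\geq\dots\geq\Re s_l\geq0$ to $\Re\bs\geq0$.

\begin{lem}\label{L:laplace}
We have $P(e_l)x\in\Ol$ for $\mu_l$-almost every $x$. If $y\in\Omega$ and $\Re\bs\geq0$, then, with absolute convergence,
$$\int_{\pol}\xi_y(x)\Delta_\bs(x)\,d\mu_l(x)=b(\bs)\Psi_\bs(y).$$
\end{lem}

\begin{proof}
Consider the image of the measure $\xi_e\mu_l$ under $P(e_l)$. By \eqref{E:riesz}, its Laplace transform at $u\in\Ol$ is
$$\Gl(\tfrac{rd}2)\Delta(e+u)^{-\frac{ld}2}=\Gl(\tfrac{rd}2)\Delta^{(l)}(e_l+u)^{-\frac{ld}2}.$$
By \eqref{E:gamma} this image is therefore the measure
$$\frac{\Gl(\frac{rd}2)}{\Gl(\frac{ld}2)}\,e^{-\tr x}\Dl^{\frac{ld}2}(x)\dxl$$
on $\Ol$. This proves the first assertion. As $\Delta_\bs(x)$ only depends on $P(e_l)x$, a second use of \eqref{E:gamma} gives the formula for $y=e$. In general write $y^{-1}=he$ with $h\in NA$, so that $h^*y=e$. By \eqref{E:cov}, the substitution $x\mapsto hx$ turns the integral into $\Delta(h)^{\frac{ld}2}\Delta_\bs(he)b(\bs)=b(\bs)\Psi_\bs(y)$.
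\end{proof}

\section{The spherical unitary representations}

Let $Z_l$ be the subgroup of $K$ which fixes each of $c_1,\dots,c_l$. Then $Q_l=Z_lA\ov N$ is the parabolic subgroup containing $\ov N$ with Levi factor $Z_G(\fa_l)$. For $\bsn\in\C^l$ we write
$$\bsn'=-(i\bsn+\bsr_l'),\qquad\text{where}\quad\bsr_l'=\frac d4\sum_{j=1}^l(r+l+1-2j)\delta_j.$$
Thus
\begin{equation}\label{E:shift}
\nu'_j-(j-1)\tfrac d2=-i\nu_j-\tfrac d4(r+l-1),\qquad
\bsn'+\tfrac{rd}2=-i\bsn+\bsr^{(l)}+\tfrac{rd}4.
\end{equation}
Let $\ch_\bsn$ be the space of functions $F$ on $G$ such that
\begin{equation}\label{E:ind}
F(gk_0a\ov n)=e^{\bsn'\log a}F(g)\qquad(k_0\in Z_l,\ a\in A,\ \ov n\in\ov N)
\end{equation}
and $F|_K$ is square integrable. Restriction to $K$ identifies it with the Hilbert space $L^2(K/Z_l)$. The group acts by $\pi_\bsn(h)F=\Delta(h)^{-\frac{ld}4}F(h^{-1}\cdot)$. This is the representation $\Ind_{Q_l}^G(1\otimes e^{i\bsn+\bsr_l'}\otimes1)\otimes\Delta^{-\frac{ld}4}$ of \cite{MS}.

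The first $l$ minors are $Z_l$-invariant, so by \eqref{E:cov} the functions $g\mapsto\Delta_{\bsn'}(g^*x)$ satisfy \eqref{E:ind}. For $y\in\Omega$ we may therefore define $v_{\bsn,y}\in\ch_\bsn$ by $v_{\bsn,y}(g)=\Delta(y)^{-\frac{ld}2}\Delta_{\bsn'}(g^*y^{-1})$. Then
\begin{equation}\label{E:v}
v_{\bsn,y}(k)=\Psi_{\bsn'}(k^{-1}y)\quad(k\in K),\qquad
\pi_\bsn(h)v_{\bsn,y}=\Delta(h)^{\frac{ld}4}v_{\bsn,hy}.
\end{equation}
The vector $v_\bsn=v_{\bsn,e}$ equals $1$ on $K$ and spans $\ch_\bsn^K$.

\begin{pro}\label{P:rep}
The representation $\pi_\bsl$ is unitary for all $\bsl\in\fa_l^*$ and irreducible for almost all. Two irreducible members of this family are equivalent exactly when their parameters lie in the same $W_l$-orbit.
\end{pro}

\begin{proof}
Half the sum of the roots in the nilradical of $Q_l$, with multiplicities, is
$$\frac d4\sum_{j\leq l,\ j<m}(\delta_j-\delta_m)=\bsr_l'-\frac{ld}4\sum_{j=1}^r\delta_j.$$
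So $F\mapsto\Delta^{\frac{ld}4}F$ identifies $\pi_\bsl$ with the representation unitarily induced from the character $e^{i\bsl}$ of $Q_l$.

We show that $v_\bsl$ is cyclic for almost all $\bsl$. Put $\psi_{\bs,y}(k)=\Delta_\bs(k^{-1}y)$. By \eqref{E:v}, the translates of $v_\bsl$ span the same space as the $\psi_{\bsl',y}$, $y\in\Omega$. Let $\bss=(l,l-1,\dots,1)$ and $w=\sum_{j\leq l}\sigma_jc_j=e_1+\dots+e_l$. Since $\Delta_\bss=\Delta_{(1)}\cdots\Delta_{(l)}$, we have $\Delta_\bss(e+u)=1+(w|u)+O(|u|^2)$. Hence, for $u\in V$,
$$\lim_{n\to\infty}\psi_{n\bss,\,e+u/n}(k)=e^{(kw|u)}\qquad\text{uniformly in }k\in K.$$
By uniqueness of the spectral decomposition, the stabiliser of $w$ in $K$ is $Z_l$. The Stone--Weierstrass theorem shows that these limits span a dense subspace of $C(K/Z_l)$.

Let $U$ be a $K$-isotypic component of $L^2(K/Z_l)$, with basis $F_1,\dots,F_q$. Choose $u_1,\dots,u_q$ such that the corresponding limits project onto a basis of $U$, and put $y_j=e+u_j/n$. If $n$ is large, then $y_j\in\Omega$ and the entire function
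$$D(\bs)=\det\big(\langle\psi_{\bs,y_j},F_m\rangle\big)_{j,m=1}^q\qquad(\bs\in\C^l)$$
does not vanish at $n\bss$. So $D(\bsl')\neq0$ for almost all $\bsl\in\R^l$. For these $\bsl$ the closed invariant subspace generated by $v_\bsl$ contains $U$, because it is stable under the projection onto $U$. There are countably many $U$, so $v_\bsl$ is cyclic for almost all $\bsl$. When it is, a projection commuting with $\pi_\bsl$ preserves $\ch_\bsl^K=\C v_\bsl$ and hence is scalar. Thus $\pi_\bsl$ is irreducible.

Finally, the class of an irreducible $\pi_\bsl$ determines, and is determined by, the function $\langle\pi_\bsl(h)v_\bsl,v_\bsl\rangle=\Delta(h)^{-\frac{ld}4}\Phi_{\bsl'}((he)^{-1})$. The last assertion follows from \eqref{E:weyl} and \eqref{E:shift}.
\end{proof}

\section{The intertwining operator and the Plancherel theorem}

For $\Re\bsn'\geq0$, and for $f$ a test function or an exponential $\xi_z$, let
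$$T_\bsn f(g)=\int_{\pol}f(x)\Delta_{\bsn'}(g^*x)\,d\mu_l(x).$$
This function satisfies \eqref{E:ind}, so it is enough to study it on $K$.

We first extend $\Psi_\bs$ to complex arguments. For $u\in V$ we have
$$\Delta_{(j)}(e+iu)=\prod_{m=1}^j(1+i\tau_m),$$
where the $\tau_m\in[-|u|,|u|]$ are the eigenvalues of $P(e_j)u$ in $V^{(j)}$. By \eqref{E:cov}, the minors therefore have no zeros in the convex set $\Omega+iV=NA(e+iV)$, and they have holomorphic logarithms there which are real on $\Omega$. Following the segment from $e$ to $e+iu$, we find $|\log\Delta_{(j)}(e+iu)|\leq j\big(\log(1+|u|)+\frac\pi2\big)$. So \eqref{E:psi} extends $\Psi_\bs(z)$ to a holomorphic function on $\C^l\times(\Omega+iV)$, and for $\bs$ in a compact set there is a constant $C$ with
\begin{equation}\label{E:bound}
|\Psi_\bs(e+iu)|\leq C(1+|u|)^C\qquad(u\in V).
\end{equation}
For $z\in\Omega+iV$ and $k\in K$ define
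$$\Xi_z(\bsn,k)=b(\bsn')\Psi_{\bsn'}(k^{-1}z).$$
Then
\begin{equation}\label{E:Txi}
T_\bsn\xi_z(k)=\Xi_z(\bsn,k)\qquad(\Re\bsn'\geq0).
\end{equation}
Indeed, for $z\in\Omega$ this is Lemma~\ref{L:laplace} with $y=k^{-1}z$, and both sides are holomorphic in $z$.

\begin{pro}\label{P:cont}
For $f\in\cpol$ there is a Schwartz function $\ph$ on $V$ such that, for $x\in\pol$, $k\in K$ and $\Re\bsn'\geq0$,
\begin{equation}\label{E:cont}
f(x)=\int_V\ph(u)\xi_{e+iu}(x)\,du,\qquad T_\bsn f(k)=\int_V\ph(u)\Xi_{e+iu}(\bsn,k)\,du.
\end{equation}
The last integral is $b(\bsn')$ times a function which is continuous on $\C^l\times K/Z_l$ and entire in $\bsn$.
\end{pro}

\begin{proof}
Extend $f$ to an element of $C_0^\infty(V)$. Fourier inversion for $e^{\tr x}f(x)$ gives the first formula. Since $|\xi_{e+iu}|=\xi_e$, Fubini's theorem and \eqref{E:Txi} give the second. The last assertion follows from \eqref{E:bound}.
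\end{proof}

Thus \eqref{E:cont} defines $T_\bsn f\in\ch_\bsn$ away from the poles of $b(\bsn')$. By uniqueness of analytic continuation, this is the operator $T_\bsn$ of \cite{MS}.

For $\bsl\in\fa_l^*$, \eqref{E:shift} gives
$$\gamma^{(l)}_{\bsl'}=\frac{\Gl(\frac{rd}2)}{\Gl(\frac{ld}2)}\prod_{j=1}^l
\frac{\Gamma\big(-i\lambda_j-\frac d4(r-l-1)\big)}{\Gamma\big(-i\lambda_j+\frac d4(r-l+1)\big)}.$$
This function is $W_l$-invariant. Like $b(\bsl')$, it is finite and non-zero on
$$\Lambda=\{\bsl\in\R^l\mid\lambda_1>\dots>\lambda_l,\ \lambda_1\cdots\lambda_l\neq0\}.$$
We identify $\fa_l^*/W_l$, up to a null set, with $\Lambda$.

\begin{theo}[Merigon--Sepp\"anen]\label{T:main}
Let $p$ be the image on $\fa_l^*/W_l$ of the measure
$$\frac{c_0^{(l)}\,d\bsl}{\big|\gamma^{(l)}_{-(i\bsl+\bsr_l')}\,c^{(l)}(\bsl)\big|^2}.$$
There is a unitary equivalence
$$T:\big(\pi^l,L^2(\pol)\big)\longrightarrow
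\Big(\int^\oplus_{\fa_l^*/W_l}\pi_\bsl\,dp(\bsl),\ \int^\oplus_{\fa_l^*/W_l}\ch_\bsl\,dp(\bsl)\Big)$$
which sends each $f\in\cpol$ to the field $(T_\bsl f)_\bsl$.
\end{theo}

\begin{proof}
Denote the direct integral by $(\pi,\sH)$. Then $\sH=L^2(\Lambda\times K/Z_l,dp\,dk)$ and $\sH^K=L^2(\Lambda,p)$. We regard $\Xi_z$ as a continuous function on $\Lambda\times K/Z_l$.

\smallskip
\emph{The $K$-invariant vectors.} The $K$-invariant functions on $\pol$ and the $K^{(l)}$-invariant functions on $\Ol$ are both the symmetric functions of $l$ positive eigenvalues. By \eqref{E:polar}, the map $f\mapsto\Dl^{rd/4}f|_{\Ol}$ is therefore unitary from $L^2(\pol)^K$ onto $L^2(\Ol,d_*x)^{K^{(l)}}$. By the choice of $p$,
$$Sf(\bsl)=\gamma^{(l)}_{\bsl'}\,\mathcal F\big(\Dl^{\frac{rd}4}f|_{\Ol}\big)(\bsl)$$
defines a unitary map $S$ from $L^2(\pol)^K$ onto $\sH^K$. Lemma~\ref{L:radial} applies to $\bs=\bsl'$, since $\Re\lambda'_j+\frac{rd}2-(j-1)\frac d2=\frac d4(r-l+1)>0$. Together with \eqref{E:shift} it gives, for $y\in\Omega$,
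$$S\xi_y^\#(\bsl)=\gamma^{(l)}_{\bsl'}\int_{\Ol}\xi_y^\#(x)\Delta_{\bsl'+\frac{rd}2}(x)\dxl=b(\bsl')\Psi_{\bsl'}^\#(y),$$
that is,
\begin{equation}\label{E:key}
S\xi_y^\#=\Xi_y^\#.
\end{equation}

\smallskip
\emph{The isometry.} The functions $\xi_e$ and $\Xi_e$ are $K$-invariant, so $\Xi_e=S\xi_e$ lies in $\sH$. By \eqref{E:v} we have $\pi(h)\Xi_y=\Delta(h)^{\frac{ld}4}\Xi_{hy}$, which is the rule \eqref{E:xi} obeyed by the $\xi_y$. Hence $\Xi_y\in\sH$ for all $y\in\Omega$, and by \eqref{E:key},
$$\langle\xi_y,\xi_e\rangle=\langle\xi_y^\#,\xi_e\rangle=\langle\Xi_y^\#,\Xi_e\rangle=\langle\Xi_y,\Xi_e\rangle.$$
Both representations are unitary and $G$ is transitive on $\Omega$, so $\langle\xi_{y_1},\xi_{y_2}\rangle=\langle\Xi_{y_1},\Xi_{y_2}\rangle$ for all $y_1,y_2\in\Omega$. Consequently $\xi_y\mapsto\Xi_y$ extends to a $G$-equivariant isometry $T:L^2(\pol)\to\sH$.

\smallskip
\emph{Surjectivity.} By \eqref{E:key}, $T$ agrees with $S$ on the $\xi_y^\#$, hence on $L^2(\pol)^K$. Its range is thus an invariant closed subspace containing $\sH^K$. If $\eta$ is orthogonal to the range, then $(\pi(h^{-1})\eta)^\#=0$ for each $h\in G$. This means that $\langle\eta_\bsl,\pi_\bsl(h)v_\bsl\rangle=0$ for almost all $\bsl$. Letting $h$ run through a countable dense set, we conclude from Proposition~\ref{P:rep} that $\eta=0$.

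\smallskip
\emph{Test functions.} Let $\eta$ be continuous with compact support on $\Lambda\times K/Z_l$. The identity
$$\langle\xi_z,T^*\eta\rangle=\int_\Lambda\int_K\Xi_z(\bsl,k)\ov{\eta(\bsl,k)}\,dk\,dp(\bsl)$$
holds for $z\in\Omega$ by the definition of $T$. Both sides are holomorphic in $z$, so it holds on $\Omega+iV$. Given $f\in\cpol$, take $z=e+iu$ and integrate against the function $\ph(u)$ of Proposition~\ref{P:cont}. Fubini's theorem applies on the left because $|\xi_{e+iu}|=\xi_e\in L^2(\pol)$, and on the right because of \eqref{E:bound}. By \eqref{E:cont} the result is
$$\langle Tf,\eta\rangle=\int_\Lambda\int_KT_\bsl f(k)\ov{\eta(\bsl,k)}\,dk\,dp(\bsl).$$
As $\eta$ is arbitrary, $(Tf)_\bsl=T_\bsl f$ for almost all $\bsl$.
\end{proof}

\begin{rem}
The identity between spherical functions which produces the factor $\gamma^{(l)}_\bs$ in \cite{MS} was not used above, but it can be read off from Section~3. Let $\Re s_1>\dots>\Re s_l>0$, so that $\Phi_\bs$ is continuous on $\ov\Omega$, and regard $\Phi^{(l)}_\bs$ as a $K$-invariant function on $\pol$. By Lemma~\ref{L:laplace}, the Laplace transform of $\Phi_\bs\mu_l$ is $b(\bs)\Psi_\bs^\#$. By \eqref{E:polar} and Lemma~\ref{L:radial}, that of $\Phi^{(l)}_\bs\mu_l$ is $\Gl(\bs+\frac{rd}2)\Psi_\bs^\#$. Hence $\Phi_\bs=\gamma^{(l)}_\bs\Phi^{(l)}_\bs$ on $\Ol$.
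\end{rem}

\end{document}
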